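# The monadic second-order limit laws of the binomial random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all sequences $p(n)$ for which $G(n,p)$ obeys the monadic second-order (MSO) zero–one law. We do the same for the convergence law, apart from a class of non-computable sequences whose exclusion is necessary. The convergence law holds throughout the critical window $p=n^{-1}+\lambda n^{-4/3}$ and fails as soon as $\lambda\to+\infty$. This settles the critical case left open by Shelah and Spencer in 1994. A second transition occurs at the connectivity threshold, above which MSO defines a linear order of the vertices. We also close the $\log^*k$ gap in the zero–one $k$-laws of Ostrovsky and Zhukovskii.

## 1. Introduction

MSO sentences use adjacency, equality, and quantifiers over vertices and sets of vertices. First-order (FO) sentences have no set quantifiers. The graph $G(n,p)$ obeys the MSO *convergence law* if $\Pr(G(n,p)\models\varphi)$ converges for every MSO sentence $\varphi$. It obeys the *zero–one law* if all these limits are 0 or 1.

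For FO, the question of which $p=p(n)$ obey these laws goes back to Shelah and Spencer [SS88] and Łuczak and Spencer [LS]. For MSO, answers were known in the following ranges.

- The convergence law fails for $p=1/2$ (Kaufmann and Shelah [KS]) and for $p=n^{-\alpha}$ with $0<\alpha<1$ (Tyszkiewicz [T]). For constant $p$ and for these powers it fails even for existential sentences [LB, AZ, EZ].
- For $p=c/n$, the convergence law holds if $c<1$ and fails if $c>1$ (Shelah and Spencer [SS94]). They write: "Certainly the situation with $c=1$ is most interesting but we do not discuss it in this paper."
- For $p=n^{-\alpha}$ with $\alpha>1$, the zero–one law holds unless $\alpha=1+1/l$ (Ostrovsky and Zhukovskii [OZ]). Mirabi and Shelah [MS] recently proved a zero–one law in a range with $np\to0$, after deletion of the small components.

We treat arbitrary sequences $p(n)\in[0,1]$. Put
$$q=\min(p,1-p),\qquad \lambda_n=(nq-1)\,n^{1/3}.$$
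Let $\mathrm{Tow}(1)=2$, $\mathrm{Tow}(i+1)=2^{\mathrm{Tow}(i)}$, and $\log^*x=\min\{i:\mathrm{Tow}(i)\ge x\}$.

**Theorem 1 (zero–one law).** *$G(n,p)$ obeys the MSO zero–one law if and only if $p$ tends to $0$ or to $1$, $nq\to0$, and for each integer $l\ge1$ the sequence $n^{1+1/l}q$ tends to $0$ or to $\infty$.*

Call $p$ *lacunary* if $\lambda_n\to\infty$ but there is no computable $g:\mathbb N\to\mathbb N$ such that every interval $[m,g(m)]$ contains a term $\lambda_n$. Such sequences are pathological. Since $\lambda_n\le n^2$, the sequence $p$ is not lacunary if it is computable, or if $\lambda_n\ge\log^*n$ eventually. Nor is it lacunary if $\lambda_{n+1}\le2^{\lambda_n}$ eventually.

**Theorem 2 (convergence law).** *Let $p$ be non-lacunary. Then $G(n,p)$ obeys the MSO convergence law if and only if $p$ tends to $0$ or to $1$ and one of the following holds:*

- *(C1) $nq\to0$, and $n^{1+1/l}q$ has a limit in $[0,\infty]$ for each integer $l\ge1$;*
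- *(C2) $nq\to c\in(0,1)$;*
- *(C3) $nq\to1$ and $\lambda_n\to\lambda\in[-\infty,\infty)$.*

*The hypothesis cannot be dropped: some lacunary sequences obey the convergence law. All that do satisfy $nq\to1$.*

In particular, every MSO sentence has a limiting probability in $G(n,1/n)$. In the window, the limit depends on $\lambda$ only through the limiting probability $\rho_r(\lambda)$ that the complex components have $r$ more edges than vertices. These explicit functions are recalled in (R2) below.

**Theorem 3 (critical window).** *For every MSO sentence $\varphi$ there are constants $w_0,w_1,\ldots\in[0,1]$ such that, whenever $np\to1$ and $\lambda_n\to\lambda\in[-\infty,\infty)$,*
$$\Pr(G(n,p)\models\varphi)\longrightarrow\sum_{r\ge0}w_r\,\rho_r(\lambda).$$

The next theorem locates the point at which MSO starts to distinguish $n$ from $n+1$. "Whp" means with probability tending to 1.

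**Theorem 4 (order and parity).**

*(a) There is an MSO formula which, whenever $nq-\log n\to\infty$, whp defines a linear order of all vertices of $G(n,p)$ for some choice of its set parameters.*

*(b) The difference $\Pr(G(n+1,p(n))\models\varphi)-\Pr(G(n,p(n))\models\varphi)$ tends to $0$ for every MSO sentence $\varphi$ if and only if $nq-\log n\to-\infty$.*

Finally, let $\ell_{\rm FO}(k)$ be the largest $l$ such that some FO sentence of quantifier depth at most $k$ violates the zero–one law in $G(n,n^{-1-1/l})$. Define $\ell_{\rm MSO}(k)$ likewise. The main theorem of [OZ] gives, for $k\ge7$,
$$2\,\mathrm{Tow}(k-4)\le\ell_{\rm FO}(k)\le\ell_{\rm MSO}(k)<\mathrm{Tow}(k+\log^*(k+1)+3).\tag{1}$$
The gap between the two heights is a real difference between the logics.

**Theorem 5.** *$\log^*\ell_{\rm FO}(k)=k+O(1)$ and $\log^*\ell_{\rm MSO}(k)=k+\log^*k+O(1)$.*

The sufficiency of (C1) and (C2), and sufficiency in Theorem 1, are essentially known. The main new parts of the classification are convergence under (C3), non-convergence immediately above the window, and non-convergence for every sequence with $nq\to\infty$.

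## 2. Tools

A connected graph is *complex* if it has more edges than vertices. The *core* of a graph is its largest subgraph of minimum degree at least 2. The *kernel* $\ker G$ is the multigraph obtained from the cores of the complex components by suppressing vertices of degree 2.

We write $|H|$ for the number of vertices of $H$ and $\operatorname{aut}H$ for its number of automorphisms. Automorphisms of multigraphs act on half-edges, and those of rooted trees fix the root. All asymptotic statements also apply along subsequences.

### Logic

The following facts are standard; see [CE] and, for (L2), [OZ, Lemma 4]. The *$k$-type* of a graph, possibly with marked vertices, is the set of sentences of quantifier depth at most $k$ that it satisfies. Equality of types is characterised by the $k$-round Ehrenfeucht game.

**(L1)** For a fixed number of marks there are finitely many $k$-types, each defined by a sentence of depth $k$. Disjoint union, joining two marked vertices by an edge, gluing two graphs at a marked vertex, and forgetting a mark all induce operations on $k$-types. This holds for both FO and MSO.

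**(L2)** There is $a=a(k)$ such that the $k$-type of a graph is determined by its numbers of components of each $k$-type, truncated at $a$.

**(L3)** On graphs of bounded degree, MSO can simulate quantification over sets of edges. The class of square grids is MSO-definable. Their horizontal and vertical successor relations are definable with set parameters.

### Random graphs

Here $p\le1/2$.

**(R1)** We use these classical facts [JLR].

- If $np\to0$, then $G(n,p)$ is whp a forest.
- If $np\to c\in[0,\infty]$, the probability of a triangle tends to $1-e^{-c^3/6}$, and the proportion of isolated vertices tends to $e^{-c}$ in probability.
- If $np-\log n\to x\in[-\infty,\infty]$, the probability of no isolated vertex tends to $\exp(-e^{-x})$.
- Let $np=O(1)$ and $n^{1+1/l}p\to\beta\in[0,\infty]$. A given tree $T$ with $l$ edges occurs as a subgraph with limiting probability $1-\exp(-\beta^l/\operatorname{aut}T)$. If $\beta=\infty$, the number of components isomorphic to $T$ tends to infinity in probability. If $\beta<\infty$, these numbers converge jointly to independent Poisson variables with means $\beta^l/\operatorname{aut}T$.

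**(R2)** If $\lambda_n\to-\infty$, the kernel is whp empty. Accordingly, put $\rho_0(-\infty)=1$ and $\rho_r(-\infty)=0$ for $r\geq1$.

If $\lambda_n\to\lambda\in\mathbb R$, then for every cubic multigraph $K$ on $2r\ge0$ vertices,
$$\Pr(\ker G(n,p)\cong K)\to\frac{\sqrt{2\pi}\,A(3r+\frac12,\lambda)}{\operatorname{aut}K},\qquad 
A(y,\lambda)=\frac{e^{-\lambda^3/6}}{3^{(y+1)/3}}\sum_{j\ge0}\frac{(3^{2/3}\lambda/2)^j}{j!\,\Gamma(\frac{y+1-2j}3)}.$$
These limits sum to 1. We let $\rho_r(\lambda)$ be their sum over all $K$ on $2r$ vertices. See [JKLP, LPW], and [NRR] for this formulation. The results there concern a fixed number of edges, and transfer by conditioning on that number.

The function $\rho_0$ is analytic, non-increasing and non-constant. Hence it is strictly decreasing, with values in $(0,1)$ on $\mathbb R$.

**(R3)** Let $np\to1$ and $\lambda_n\to\infty$. Whp there is exactly one complex component, and the kernel has $(\frac43+o(1))\lambda_n^3$ vertices and $(2+o(1))\lambda_n^3$ edges. Suppose a property holds whp in the configuration model for all degree sequences with these counts and minimum degree at least 3. Then it holds whp for the kernel. See [Ł], [JLR, Chapter 5], and [DKLP, Theorem 2 and Section 3].

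### Expanders and induced paths

An $m$-vertex graph is a *$\gamma$-expander* if every set $X$ of at most $m/2$ vertices has at least $\gamma|X|$ neighbours outside $X$. For fixed $\gamma$, such a graph has diameter $O(\log m)$ and no balanced separator of size $o(m)$. By the separator theorem of [AST], it has a complete minor of order $\Omega(m^{1/3})$.

**(E1)** [K, Theorem 1] For $c_1>c_2>1$, $0<\alpha<1$ and $\Delta>0$ there is $\gamma>0$ with the following property. Suppose an $m$-vertex graph has maximum degree at most $\Delta$ and at least $c_1m$ edges, and every nonempty set of $u\le\alpha m$ vertices spans fewer than $c_2u$ edges. Then it has an induced $\gamma$-expander on at least $\alpha m$ vertices.

**(E2)** For each $c>1$ there are $\gamma,\Delta>0$ such that $G(m,c/m)$ whp has an induced $\gamma$-expander with at least $\gamma m$ vertices and maximum degree at most $\Delta$ [K, Corollary 1]. For a sufficiently large constant $c$, it whp has an induced path on $\Omega(m)$ vertices [FJ].

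If $p\to0$ and $m=\lfloor c/p\rfloor\le n$, then (E2) applies to the first $m$ vertices of $G(n,p)$. Indeed $p=c/m+O(m^{-2})$, so $G(m,p)$ and $G(m,c/m)$ have total variation distance $o(1)$.

## 3. Convergence up to and inside the window

Fix $k$; "type" means MSO $k$-type. Let $G=G(n,p)$, where $np\to c\in(0,1]$ and (C2) or (C3) holds.

In the window, a kernel edge is a long path with trees attached. These trees are not independent, and each of them can affect the type. We show that inserting a few independent trees at the ends of each path barely changes the law of the components containing cycles, yet makes the type forget the original trees.

### 3.1 An exact formula

Let $G^\circ$ be the union of the components containing a cycle, and let $Y=|G^\circ|$. Put $\hat p=p/(1-p)$. Let $F(m)$ be the probability that $G(m,p)$ is a forest. Define
$$b(v)=(n)_v\,\hat p^{\,v}(1-p)^{\binom n2-\binom{n-v}2}F(n-v)\qquad(0\le v\le n),$$
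where $(n)_v$ is the falling factorial, and set $b(v)=0$ for $v>n$.

Suppose $H$ has $v$ vertices, $v+r$ edges and no tree component. Counting labelled copies gives
$$\Pr(G^\circ\cong H)=\frac{\hat p^{\,r}\,b(v)}{\operatorname{aut}H}.\tag{2}$$

**Lemma 6.** *For each fixed $j\ge0$, we have $b(Y+j)/b(Y)\to(ce^{-c})^j$ in $L^1$.*

*Proof.* Let $Z$ be the number of isolated vertices. Given $G^\circ$ with $v$ vertices, the rest of $G$ is $G(n-v,p)$ conditioned to be a forest. Therefore
$$\hat p^{\,j}\,\mathbb E[(Z)_j\mid Y=v]
=\hat p^{\,j}(n-v)_j(1-p)^{\binom{n-v}2-\binom{n-v-j}2}\frac{F(n-v-j)}{F(n-v)}
=\frac{b(v+j)}{b(v)}.$$
Both ends are zero if $v+j>n$. The variables $\hat p^{\,j}(Z)_j$ are uniformly bounded and tend to $(ce^{-c})^j$ in probability. So they converge in $L^1$, as do their conditional expectations. ∎

### 3.2 Unicyclic components

For a connected unicyclic graph $H$, let $N_H$ count the components isomorphic to $H$, and put $\theta_H=(ce^{-c})^{|H|}/\operatorname{aut}H$. For a type $\tau$, let $N_\tau$ and $\theta_\tau\in[0,\infty]$ be the corresponding sums over all $H$ of type $\tau$.

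**Lemma 7.** *The kernel and the variables $\min(N_\tau,a)$ converge jointly in distribution to independent limits. The limit of $\min(N_\tau,a)$ is $\min(\mathrm{Po}(\theta_\tau),a)$, where $\mathrm{Po}(\infty)=\infty$.*

*Proof.* Let $x_n=\max_{0\le u\le np}ue^{-u}\le e^{-1}$. Since $(1-p)^{-2n}=O(1)$, for large $n$ we have, uniformly in $H$,
$$\mathbb EN_H=\frac1{\operatorname{aut}H}\prod_{i=0}^{|H|-1}(n-i)p(1-p)^{n-i-2}\le\frac{Cx_n^{|H|}}{\operatorname{aut}H}.\tag{3}$$

Fix a kernel $K$ and a finite set $\mathcal U$ of connected unicyclic graphs. Let $P_n(\mathbf m)$ be the probability that $\ker G\cong K$ and $N_H=m_H$ for all $H\in\mathcal U$.

Adding $m_H$ copies of each $H$ is a bijection from the graphs without tree components described by $\mathbf 0$ to those described by $\mathbf m$. It preserves $r$, adds $\sum m_H|H|$ vertices, and multiplies the number of automorphisms by $\prod m_H!(\operatorname{aut}H)^{m_H}$. By (2) and Lemma 6,
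$$P_n(\mathbf m)=P_n(\mathbf 0)\prod_{H\in\mathcal U}\frac{\theta_H^{m_H}}{m_H!}+o(1).$$
The counts are tight by (3), so we may sum over $\mathbf m$. It follows that the $N_H$, $H\in\mathcal U$, are asymptotically independent Poisson variables, independent of the kernel.

Now let $\mathcal U$ increase to the set of all connected unicyclic graphs. If $\theta_\tau=\infty$, the members of $\mathcal U$ already supply $a$ components of type $\tau$ with limiting probability arbitrarily close to 1.

If $\theta_\tau<\infty$, it suffices to show that the expected number of components of type $\tau$ outside $\mathcal U$ becomes small, uniformly in large $n$. For $c=1$, this holds because (3) gives $\mathbb EN_H\le C\theta_H$. For $c<1$, eventually $x_n\le x$ for a constant $x<e^{-1}$, and
$$\sum_H\frac{x^{|H|}}{\operatorname{aut}H}\le\sum_v\frac{x^vv^v}{v!}<\infty.\qquad∎$$

By (R1) and (L2), the union of the tree components whp has one fixed type, in which every type of tree occurs at least $a$ times. Lemma 7 therefore proves the convergence law under (C2). For the rest of this section, $c=1$.

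### 3.3 Words of trees

Let $\mathcal T$ be the set of finite unlabelled rooted trees, and put $\nu(T)=e^{-|T|}/\operatorname{aut}T$. This is a probability distribution, since $\sum_{j\ge1}j^{j-1}e^{-j}/j!=1$.

A nonempty word $T_1\cdots T_j$ over $\mathcal T$ defines a graph: join consecutive roots, and mark the first and last roots. Call two nonempty words equivalent if these marked graphs have the same type. The empty word forms its own class.

By (L1), the classes $[w]$ form a finite monoid $M$ under concatenation. Let $\bar\nu$ be the law of $[T]$ for $T\sim\nu$. Its support generates $M$. We multiply measures on $M$ by convolution and identify elements with point masses.

By the theory of finite Markov chains, the averages $\mu_L=L^{-1}\sum_{j=1}^L\bar\nu^{\,j}$ converge to a probability measure $\mu$. It satisfies $\bar\nu\mu=\mu\bar\nu=\mu$, and hence $\mu^2=\mu$. The next fact belongs to the theory of random walks on semigroups (compare [R]); we include a proof.

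**Lemma 8.** *$\mu x\mu=\mu$ for every $x\in M$.*

*Proof.* Fix $z\in M$ and put $f(x)=(\mu x\mu)(z)$. Then
$$f(x)=\sum_g\bar\nu(g)f(gx)=\sum_g\bar\nu(g)f(xg).$$
So the set $I$ of maximisers of $f$ is closed under left and right multiplication by generators, and is a two-sided ideal. The same holds for the set $J$ of minimisers. Since $\emptyset\ne IJ\subseteq I\cap J$, the function $f$ is constant. Its value at the identity is $\mu(z)$. ∎

### 3.4 Proof of Theorem 3

Fix a nonempty cubic multigraph $K$ and orient its edges. A *description*
$$\xi=\big((t_x)_{x\in V(K)},\ (w_e)_{e\in E(K)},\ U\big)$$
consists of rooted trees $t_x$, words $w_e$ over $\mathcal T$, and an unlabelled graph $U$ with unicyclic components. It defines a multigraph $H(\xi)$ as follows. Attach $t_x$ at $x$, subdivide each edge $e$ by the roots of the trees of $w_e$ in order, and add $U$.

When $\ker G\cong K$, choose a description of $G^\circ$ uniformly at random. Let $Q(\xi)$ be the probability of obtaining $\xi$. Thus $Q$ has total mass $\Pr(\ker G\cong K)$.

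The descriptions of a given graph form one orbit of the automorphism group of $K$. If $H(\xi)$ is simple, then
$$\operatorname{aut}H(\xi)=|\mathrm{Stab}(\xi)|\cdot\operatorname{aut}U\cdot\prod_T\operatorname{aut}T,$$
where $T$ runs over all vertex trees and all letters of $\xi$. So (2) and the orbit–stabiliser theorem give
$$Q(\xi)=\frac{\hat p^{\,|K|/2}\;b(|H(\xi)|)}{\operatorname{aut}K\cdot\operatorname{aut}U\cdot\prod_T\operatorname{aut}T}.\tag{4}$$

**Padding.** Fix an edge $e_0$ and positive integers $i_e,j_e$ for $e\in E(K)$. A *pad* $D$ consists of trees $T_x$ for $x\in V(K)$, and words $u_e,u'_e$ of lengths $i_e,j_e$. Let $|D|$ be the total number of vertices in its trees, and let $\nu(D)$ be the product of their $\nu$-probabilities. Define a description $\Phi(\xi,D)$ in three steps:

1. Append the trees $t_x$, in a fixed order, to $w_{e_0}$.
2. Take $T_x$ as the new tree at $x$.
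3. Add the prefix $u_e$ and the suffix $u'_e$ to the word on each edge $e$.

Because the lengths are fixed, $\Phi$ is injective as a function of the pair $(\xi,D)$. Its values describe simple graphs, since every word has length at least 2. If $Q(\xi)>0$ and $v=|H(\xi)|$, then (4) gives
$$Q(\Phi(\xi,D))=Q(\xi)\,\nu(D)\cdot e^{|D|}\frac{b(v+|D|)}{b(v)}.$$

Let $Q'$ be the image under $\Phi$ of the measure $Q(\xi)\nu(D)$. It has the same mass as $Q$, so
$$\tfrac12\|Q'-Q\|_1=\sum_\eta\big(Q'(\eta)-Q(\eta)\big)^+
\le\sum_D\nu(D)\,\mathbb E\Big(1-e^{|D|}\frac{b(Y+|D|)}{b(Y)}\Big)^+\longrightarrow0.\tag{5}$$
The last step uses Lemma 6 and dominated convergence.

**Random lengths.** Now choose all $i_e,j_e$ independently and uniformly from $\{1,\ldots,L\}$. For fixed $L$, the averaged measure $Q'$ still satisfies $\|Q'-Q\|_1\to0$ by (5).

Padding does not change $U$. Conditionally on $\xi$, the new vertex trees and the classes of the new edge words are mutually independent. Each vertex tree has law $\nu$. The class on $e$ has law $\mu_Lx_e\mu_L$, for some $x_e\in M$ determined by $\xi$. By Lemma 8, this law tends to $\mu$ as $L\to\infty$, uniformly in $x_e$.

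Let $n\to\infty$ and then $L\to\infty$. We find that the $Q$-law of $((t_x),([w_e]),U)$ is within $o(1)$ in total variation of
$$\nu^{\otimes V(K)}\otimes\mu^{\otimes E(K)}\otimes(\text{the $Q$-law of }U).$$

By (L1), the type of the union of the complex components is determined by $K$, the trees $t_x$ and the classes $[w_e]$. Combining this with Lemma 7 and the fixed type of the forest part, we get
$$\Pr(G\models\varphi,\ \ker G\cong K)=w(K)\Pr(\ker G\cong K)+o(1)$$
for every $\varphi$ of depth at most $k$. Here $w(K)\in[0,1]$ depends only on $\varphi$ and $K$. For empty $K$ the same follows directly from Lemma 7.

The kernel is tight by (R2), so we may sum over $K$. This proves Theorem 3, with $w_r$ the average of $w(K)$ over cubic $K$ on $2r$ vertices, weighted by $1/\operatorname{aut}K$. ∎

## 4. Oscillation above the window

**Proposition 9.** *Suppose that either*

- *(a) $\liminf np>1$ and $np\le2\log n$ eventually; or*
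- *(b) $np\to1$, $\lambda_n\to\infty$, and $p$ is not lacunary.*

*Then the probability of some MSO sentence has lower limit $0$ and upper limit $1$.*

Following Seese [Se], we run a Turing machine on a grid minor. The difficulty is to make the sentence ignore small grids. Shelah and Spencer [SS94] forced their structures to be large by using the fact that complex subgraphs are large. We transfer such a lower bound to a grid through disjoint paths. Near the window we count only kernel vertices, so that the scale is set by $\lambda_n$, however slowly it grows.

### 4.1 Measuring a set by a grid

A vertex set $X$ is *linked* to a set $R$ if there are $|X|$ vertex-disjoint paths from $X$ to $R$. One-vertex paths are allowed.

Fix an integer $t$. Say that $s$ *measures* $W\subseteq V(G)$ if there exist

- an induced subgraph $H$ of maximum degree at most $t$ that contains $W$, and
- an $s\times s$ grid minor of $H$, with a set $R$ consisting of one vertex from each branch set,

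such that $W$ is a union of $t$ sets, each linked to $R$ in $H$. The linking paths may meet the grid arbitrarily. In this situation
$$|W|\le ts^2.\tag{6}$$
Given an MSO formula $\omega(W)$, let $S(G)$ be the set of all $s$ that measure some $W$ with $G\models\omega(W)$.

**Lemma 10.** *For every $t$, $\omega$ and computable $h:\mathbb N\to\mathbb N$, there are an MSO sentence $\varphi$ and integers $s_1<s_2<\cdots$ such that $s_{j+1}>h(s_j)$ for large $j$, and*
$$G\models\varphi\iff S(G)\text{ meets }\bigcup_{j\text{ odd}}[s_j,s_{j+1}).$$

*Proof.* We may assume that $h$ is increasing. Consider a deterministic Turing machine started on a blank one-way infinite tape. Its state includes a flag, initially off. In each stage it determines the number $m$ of cells visited so far, computes $h(2^{2^m})$, visits more than that many new cells, and flips the flag.

Number its configurations $1,2,\ldots$, and let $s_j$ be the first one after the $j$-th flip. No configuration repeats, because the machine visits infinitely many cells. So if $m$ cells have been visited at time $s_j$, then $s_j\le C^m\le2^{2^m}$ for large $j$. Hence $s_{j+1}>h(s_j)$.

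By (L3), there is an MSO sentence $\psi$ saying that a graph is an $s\times s$ grid for some $s$ such that the flag is on in configuration $s$. It guesses the computation table, one configuration per row, and checks it locally.

The sentence $\varphi$ guesses $W$ and $V(H)$, and checks $\omega(W)$ and the degree bound. By (L3) it may then quantify over edge sets of $H$. It specifies a minor by a vertex set $R$ and edge sets $F_1,F_2$, where no component of $(V(H),F_1)$ contains two vertices of $R$. Two vertices of $R$ are adjacent in the minor when an edge of $F_2$ joins their components. The sentence evaluates $\psi$ in this minor.

Finally, it guesses $t$ sets with union $W$ and checks that each is linked to $R$. This is expressible: $X$ is linked to $R$ exactly when, for some edge set $F$, every component of $(V(H),F)$ that meets $X$ contains exactly one vertex of $X$ and meets $R$. ∎

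**Lemma 11.** *Let $\gamma>0$ and let $t\ge1+1/\gamma$ be an integer. Every sufficiently large $\gamma$-expander $H$ has a set $W$ with $H[W]$ complex, and a square grid minor with a set $R$ of representatives, such that $W$ is a union of $t$ sets linked to $R$.*

*Proof.* Let $m=|H|$. The complete minor of order $\Omega(m^{1/3})$ gives a square grid minor with $|R|=\Omega(m^{1/3})$. Take a breadth-first spanning tree and two edges outside it. Let $W$ consist of the vertices on the tree paths from their ends to the root. Then $H[W]$ is complex and $|W|=O(\log m)$. In particular, $|W|\le|R|$.

Let $X\subseteq W$, and let $Z$ be a vertex set meeting all $X$–$R$ paths. In $H-Z$, the sets reachable from $X\setminus Z$ and from $R\setminus Z$ are disjoint. Each has at least $|X|-|Z|$ vertices, and all its outside neighbours lie in $Z$. One of them has at most $m/2$ vertices. Hence $|Z|\ge\gamma(|X|-|Z|)$, so $|Z|\ge|X|/t$. By Menger's theorem there are at least $|X|/t$ disjoint $X$–$R$ paths.

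The sets linked to $R$ are the independent sets of a matroid, namely a gammoid. We have shown that $|X|\le t\operatorname{rank}(X)$ for every $X\subseteq W$. By Edmonds' covering theorem, this implies that $W$ is a union of $t$ independent sets. See [O] for both matroid facts. ∎

### 4.2 Proof of Proposition 9

Put $x_n=n$ in case (a) and $x_n=\lambda_n$ in case (b). We shall choose $t$ and $\omega$ so that whp
$$\emptyset\ne S(G)\subseteq[\log\log x_n,\ x_n^2].\tag{7}$$

This suffices. In both cases there is a computable $g$ such that each interval $[m,g(m)]$ contains some $x_n$. Apply Lemma 10 with $h(s)=g(3^{3^s})^2$. Choose $n_j$ with
$$3^{3^{s_j}}\le x_{n_j}\le g(3^{3^{s_j}}).$$
Then $n_j\to\infty$, and for large $j$ the interval in (7) at $n=n_j$ lies inside $[s_j,s_{j+1})$. So the probability of $\varphi$ tends to 1 along odd $j$ and to 0 along even $j$.

**Case (a).** Let $\omega(W)$ say that $G[W]$ is complex. This is expressible, as it says that $G[W]$ is connected and contains a cycle after the deletion of any one edge.

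Fix $c$ with $1<c<\liminf np$. Apply (E2) to the first $\lfloor c/p\rfloor$ vertices, and then apply Lemma 11. For a large constant $t$, whp $S(G)\ne\emptyset$.

The expected number of $u$-sets spanning at least $u+1$ edges is at most
$$\binom nu\binom{\binom u2}{u+1}p^{u+1}\le\Big(\frac{e^2np}2\Big)^u\,\frac{eup}2.$$
The sum over $u\le\sqrt{\log n}$ is $o(1)$. By (6), whp every $s\in S(G)$ satisfies $ts^2\ge\sqrt{\log n}$. Also $s\le n$. This proves (7).

**Case (b).** The core is MSO-definable, as the union of all vertex sets inducing minimum degree at least 2. Let $\omega(W)$ say that all vertices of $W$ have degree 3 in the core, and that $G[W\cup D]$ is complex for some set $D$ of vertices of degree 2 in the core.

By (R3), we may study the kernel in the configuration model with $N\sim\frac43\lambda_n^3$ vertices and $M$ half-edges, where $3N\le M=(3+o(1))N$. Let $V_3$ be the set of vertices of degree 3. The other vertices have total degree at most $4(M-3N)=o(N)$.

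The expected number of $u$-subsets of $V_3$ spanning at least $f$ edges is zero if $2f>3u$. Otherwise it is at most
$$\binom Nu\binom{3u}{2f}\prod_{i=0}^{f-1}\frac{2f-1-2i}{M-1-2i}
\le\Big(\frac{8eN}u\Big)^u\Big(\frac uN\Big)^f
\le22^u\Big(\frac uN\Big)^{f-u}.\tag{8}$$
Put $\alpha=44^{-4}$. Then the following hold whp.

1. Every nonempty set of $u\le\alpha N$ vertices of $V_3$ spans fewer than $5u/4$ edges. Indeed, for $f=\lceil5u/4\rceil$ the bound (8) is at most $2^{-u}$, and it tends to 0 for each fixed $u$.
2. No set of $u\le\frac14\log N$ vertices of $V_3$ spans more than $u$ edges. Here take $f=u+1$ and use $\log22<4$.
3. Only $o(N)$ vertices lie on loops or multiple edges within $V_3$. Here take $f=u\in\{1,2\}$.

Delete the vertices outside $V_3$ and those in item 3. What remains is a simple graph of maximum degree at most 3, with $(1-o(1))N$ vertices and $(\frac32-o(1))N$ edges. By item 1 and (E1), it contains a $\gamma$-expander on $\Omega(N)$ vertices, for an absolute constant $\gamma$.

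Apply Lemma 11 to this expander, with a constant $t\ge3$. A subdivision of the expander lies in the subgraph of $G$ induced by the core vertices of core degree at most 3. That induced subgraph has maximum degree at most 3. Grid minors and linkages survive subdivision. The set $W$ satisfies $\omega$, with $D$ the set of vertices subdividing its edges. Thus $S(G)\ne\emptyset$.

Conversely, let $W$ be any set satisfying $\omega$, with witness $D$. The core of $G[W\cup D]$ is complex and is a union of whole subdivided kernel edges. So some $W'\subseteq W$ spans more than $|W'|$ kernel edges. By item 2 and (6), every $s\in S(G)$ satisfies $ts^2\ge\frac14\log N$.

Finally, an $s\times s$ grid has cycle rank $(s-1)^2$, and cycle rank does not increase under taking minors. Whp every component of $G$ has cycle rank at most $3\lambda_n^3$. So $s\le\lambda_n^2$ for large $n$, and (7) follows. ∎

## 5. Defining a linear order

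**Proposition 12.** *There is an MSO formula $\theta(x,y;\bar X)$ with the following property. If $0.9\log n\le np\le n/2$, then whp either $G(n,p)$ has an isolated vertex, or $\theta$ defines a linear order of its vertices for some $\bar X$.*

*Proof.* We use neighbourhood refinement, as in the canonical labelling of random graphs [BES], starting from induced paths.

The parameters are 302 disjoint vertex sets, each empty or inducing a path, and a set containing one end of each path. The order along such a path is definable: $x$ comes no later than $y$ if every connected subset of the path containing the chosen end and $y$ also contains $x$. So we can define a linear preorder $\preceq_0$ that lists the path vertices one at a time, followed by all other vertices as a single class.

Define $\preceq_{i+1}$ by refining $\preceq_i$. For tied vertices $x,y$, find the first $\preceq_i$-class in which exactly one of them has a neighbour, and put that vertex first. If there is no such class, they remain tied. This lexicographic rule gives a linear preorder that is first-order definable from $\preceq_i$ and adjacency.

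Let $\theta$ define $\preceq_4$. Call a vertex *$i$-identified* if it forms a singleton class of $\preceq_i$. Put $d=np$.

**Case 1: $d\ge n^{0.1}$.** Split the vertices into 302 nearly equal blocks, and put $\ell=\lceil\log n/(100p)\rceil$. Grow an induced path greedily in each block. Start from one vertex, with the rest of the block as a pool. At each step, expose the edges from the current end to the pool, extend the path to one neighbour, and remove all these neighbours from the pool.

Pre-sample a sequence of $p$-coins for each pool vertex. The process runs for $\ell$ steps provided that, for each $i\le\ell$, some vertex has its first success at step $i$. Since $(1-p)^{\ell-1}\ge n^{-1/50}$, the failure probability is at most $\ell\exp(-\Omega(n^{0.08}))$.

The edges between blocks are still unexposed. For any two vertices, at least 300 of the paths lie in blocks containing neither. The probability that the two vertices have the same neighbours on those paths is at most
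$$(1-2p(1-p))^{300\ell}\le e^{-300p\ell}\le n^{-3}.$$
So whp all vertices are 1-identified.

**Case 2: $0.9\log n\le d<n^{0.1}$.** Whp the maximum degree is at most $10d$. Also, whp there is no $K_{2,3}$, since $n^5p^6\to0$. Consequently, a vertex with three $i$-identified neighbours is $(i+1)$-identified.

By (E2), a fixed set $A$ of $O(1/p)=o(n)$ vertices whp contains an induced path $S$ on $\Theta(1/p)$ vertices. Use this as the only nonempty path. Expose the edges between $S$ and the complement of $A$. Let $B$ be the set of vertices outside $A$ with at least three neighbours in $S$. These vertices are 1-identified, and whp $|B|\ge\beta n$ for an absolute constant $\beta>0$.

Let $C$ be the complement of $S\cup B$. The edges between $B$ and $C$ are unexposed. Call a vertex of $C$ *poor* if it has at most two neighbours in $B$. Every vertex that is not poor is 2-identified.

Each vertex of $C$ is poor with probability at most $e^{-\beta d/2}$, independently of the others and of $G[C]$. Put $L=\lceil4/\beta\rceil$. Given $G[C]$ with maximum degree at most $10d$, the expected number of vertices of $C$ with at least $L$ poor neighbours is at most
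$$n\,(10d\,e^{-\beta d/2})^L=o(1).$$
So whp every vertex of degree at least $L+2$ is 3-identified.

The expected number of pairs of vertices of degree at most $L+1$ within distance 2 of each other is
$$O\big(nd^2\,(d^{L+1}e^{-d})^2\big)=o(1).$$
So whp every non-isolated vertex that is not 3-identified has a 3-identified neighbour adjacent to no other such vertex. It is therefore 4-identified. ∎

### Proof of Theorem 4

Part (a) follows from Proposition 12 and (R1). An extra set parameter, empty or not, selects between the graph and its complement.

Let EVEN be the sentence saying that some choice of parameters gives a linear order of even length. Even length is expressed by a set that alternates along the order and contains the first element but not the last. EVEN is false in every graph of odd order. If $nq-\log n\ge x$ for a constant $x$, then
$$\Pr(G(n,p)\models\mathrm{EVEN})\ge\exp(-e^{-x})-o(1)\qquad(n\text{ even}).\tag{9}$$
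Apply this to whichever of $n,n+1$ is even, along a subsequence on which $nq-\log n$ is bounded below. This proves necessity in (b).

For sufficiency, by complementation we may assume that $np-\log n\to-\infty$. Let $Z$ count the isolated vertices of $G(n+1,p)$. The usual second moment calculation gives $\mathbb EZ\to\infty$ and $Z/\mathbb EZ\to1$ in $L^2$. By symmetry,
$$\Pr(G(n,p)\sqcup K_1\models\varphi)
=\frac{\mathbb E\big[Z\,\mathbf 1_{G(n+1,p)\models\varphi}\big]}{\mathbb EZ}
=\Pr(G(n+1,p)\models\varphi)+o(1).$$
By (L2), adding an isolated vertex to $G(n,p)$ whp does not change the truth of $\varphi$. ∎

## 6. Proof of Theorems 1 and 2

Both laws are invariant under replacing the sequence $p$ by $1-p$.

**Sufficiency.** Assume $p\to0$. Cases (C2) and (C3) were proved in Section 3. Under (C1), the graph is whp a forest.

If all the limits in (C1) are infinite, then whp every type of tree occurs at least $a$ times as a component. Otherwise, let $l$ be the least index with a finite limit $\beta$. Whp each tree with fewer than $l$ edges occurs at least $a$ times as a component, and no tree with more than $l$ edges occurs. The numbers of components with $l$ edges converge jointly in distribution, and they vanish whp if $\beta=0$.

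By (L2), the convergence law holds under (C1), and the zero–one law holds under the conditions of Theorem 1.

**Necessity.** Let $p$ be any sequence obeying the convergence law.

1. Consider the sentence "some vertex is isolated or is adjacent to all others". By (R1), convergence of its probability forces $nq-\log n$ to have a limit in $[-\infty,\infty]$. By (9), this limit is $-\infty$.
2. The sentence "some vertex is isolated" now forces $p\to0$ or $p\to1$. Assume $p\to0$, so that $np\le\log n$ eventually.
3. The sentence "there is a triangle" forces $np\to c\in[0,\infty]$. By Proposition 9(a), $c\le1$.
4. If $c=0$, the sentences "there is a path with $l$ edges" force (C1). If $0<c<1$, we have (C2).
5. If $c=1$, consider the sentence "there is no complex component". By (R2), (R3) and the strict monotonicity of $\rho_0$, the sequence $\lambda_n$ has a limit in $[-\infty,\infty]$. If this limit is $+\infty$, then $p$ is lacunary by Proposition 9(b). Otherwise (C3) holds.

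This proves necessity in Theorem 2. It also shows that lacunary sequences obeying the law satisfy $nq\to1$.

If the zero–one law holds, the triangle probability in step 3 forces $c=0$. The path probabilities in step 4 then force every limit to be $0$ or $\infty$. This proves Theorem 1.

**A lacunary sequence obeying the convergence law.** Enumerate the MSO sentences, and let $f_i(\lambda)$ be the limit in Theorem 3 for the $i$-th sentence. By diagonalisation, there are positive integers $\lambda^{(j)}\to\infty$ along which every $f_i$ converges.

Choose $n_1<n_2<\cdots$ such that, for all $n\ge n_j$ and $i\le j$, the probability of the $i$-th sentence at $p=n^{-1}+\lambda^{(j)}n^{-4/3}$ is within $1/j$ of $f_i(\lambda^{(j)})$, and this $p$ is at most $1/2$. Use this $p$ for $n_j\le n<n_{j+1}$. The convergence law holds and $\lambda_n\to\infty$. By the necessity just proved, the sequence is lacunary. ∎

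## 7. Proof of Theorem 5

By (1), we need only an upper bound for FO and a lower bound for MSO.

### The FO upper bound

Let $t_k$ be the number of FO $k$-types of trees $(T,x,y)$ with two marked vertices, possibly equal. Then $t_0=3$.

Given a third vertex $z$, let $m$ be the median of $x,y,z$. The tree is obtained by gluing three possibly trivial trees $(T_1,x,m)$, $(T_2,y,m)$ and $(T_3,z,m)$ at $m$. By (L1), there are at most $t_{k-1}^3$ possible $(k-1)$-types of $(T,x,y,z)$. The set of types realised as $z$ varies determines the $k$-type of $(T,x,y)$. Hence
$$t_k\le2^{t_{k-1}^3},\qquad\text{so}\qquad4t_k^3\le2^{4t_{k-1}^3}.$$
By induction, $4t_k^3\le\mathrm{Tow}(k+4)$.

Consider a smallest rooted tree of a given $k$-type. No subtree has the same type as a subtree rooted strictly below it, since otherwise we could replace the former by the latter. No vertex has more than $k$ child subtrees of the same type, since deleting one would not affect the $k$-round game. So the tree has at most $(kt_k)^{t_k}\le\mathrm{Tow}(k+6)$ vertices.

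If $l\ge\mathrm{Tow}(k+6)$, then $G(n,n^{-1-1/l})$ is whp a forest with at least $a$ components of every FO $k$-type of tree. Its FO $k$-type is therefore fixed. Thus $\ell_{\rm FO}(k)<\mathrm{Tow}(k+6)$.

### The MSO lower bound

The gain comes from letting each set move do two jobs: it selects a branch near the root, and it colours one layer near the leaves.

Fix $h\ge5$. The *level-0 objects* are the paths on $1,\ldots,h$ vertices, rooted at an end. A *level-$(i+1)$ object* consists of a new root joined to the roots of at least three pairwise distinct level-$i$ objects. Their numbers satisfy $N_0=h$ and $N_{i+1}\ge2^{N_i-1}$. Hence $N_{i+1}-2\ge2^{N_i-2}$, and
$$\log^*N_h\ge h+\log^*h-O(1).\tag{10}$$

Attach two leaves to the root of each level-$h$ object, and regard the result as an unrooted tree. The root is definable as the only vertex with two leaf neighbours. Call vertices of degree at least 3 *upper*; they are the roots of the subobjects of positive level. Let $L_i$ be the set of vertices at distance exactly $i$ from the set of upper vertices.

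We claim that these $N_h$ trees have distinct MSO $(h+C)$-types, for an absolute constant $C$.

Call a sequence of sets $X_1,\ldots,X_j$ *legal* if $X_i=\{x_i\}\cup L_i$ for each $i$, where $x_1\cdots x_j$ is a path of upper vertices starting at the root. Each layer is definable from the two preceding layers, with the upper vertices as layer 0. So legality is a conjunction of formulas whose quantifier depth is bounded independently of $j$ and $h$. If Spoiler plays legally, Duplicator must also do so, or lose in a bounded number of further rounds.

Given two different level-$h$ objects, Spoiler plays legally. He keeps the subobjects rooted at the latest selected upper vertices different. He can do this by choosing, on a suitable side, a child object that does not occur on the other side.

After $h$ rounds, the selected subobjects are different level-1 objects. For some $i\le h$, exactly one of them has a pendant path on $i$ vertices. They are distinguished by the bounded-depth statement "some leaf in $X_i$ is joined to the upper vertex of $X_h$ by a path containing no other upper vertex". This proves the claim.

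There are at most $4^v$ unlabelled trees on at most $v$ vertices. So for some $(h+C)$-type $\tau$, the smallest tree of type $\tau$ has $v\ge\log_4N_h$ vertices. The sentence "some component has type $\tau$" has depth at most $h+C+1$. By (R1), its probability in $G(n,n^{-1-1/(v-1)})$ tends to a limit in $(0,1)$. Therefore
$$\ell_{\rm MSO}(h+C+1)\ge\log_4N_h-1,$$
and (10) completes the proof. ∎
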